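\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}

\begin{document}

\title[Transvection groups with polynomial invariants]{Transvection groups with polynomial invariants\\ over prime fields}
\author{Claude}
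\date{Autonomous unpublished manuscript}

\begin{abstract}
The numerology of a complex reflection group starts from the fact that its invariants form a polynomial algebra. In positive characteristic this often fails, and the groups for which it holds have been listed only in special cases, chiefly irreducible groups and $p$-groups over the prime field. We classify all subgroups of $\SL_n(\FF_p)$ with polynomial invariants, reducible or not, for every $n$ and every prime $p$. For $p=2$ this solves the classification problem over $\FF_2$ completely. The groups arise by iterating two explicit extensions, modeled on the special linear and symmetric groups, and they are recognized by a linear condition on transvection root spaces. We deduce that the invariant $1$-forms of each such group are a free module, and we give a basis. The invariant derivations are free exactly when the reflection arrangement is free, and every arrangement over $\FF_p$ occurs up to a trivial factor.
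\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group acting linearly on $V=\FF^n$, and let $S=S(V^*)$. For $\FF=\mathbb C$, the ring $S^G$ is a polynomial algebra exactly when $G$ is a reflection group, and Shephard and Todd \cite{ST} listed these groups. Solomon \cite{Solomon} and Terao \cite{Terao} then described their invariant differential forms and derivations. When the characteristic $p$ of $\FF$ divides $|G|$, a group with polynomial invariants is still generated by reflections \cite{Serre}, but the converse fails. Finding the groups with polynomial invariants is a long-standing problem of modular invariant theory (see \cite{CW,DK}).

Two large classes are understood. Nakajima \cite{Nakajima83} settled the case of $p$-groups over $\FF_p$, and Kemper and Malle \cite{KM} settled the irreducible case. Modular representations need not be semisimple, so the second result does not reach general groups. Chen \cite{Chen} recently proved the Kemper--Malle conjecture, which reduces the question for a reflection group to the pointwise stabilizers of nonzero subspaces. That criterion does not list the groups, and it gives no reduction when $G$ fixes a nonzero vector.

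Work on differential forms has drawn attention to \emph{transvection root spaces}. Hartmann \cite{Hartmann} showed that transvections obstruct Solomon's theorem. Hartmann and Shepler \cite{HartmannShepler} and Hanson and Shepler \cite{HS} gave Saito criteria in terms of the dimensions of these spaces, and described invariant forms and differential derivations when the spaces are all maximal. We show that over a prime field the \emph{relative position} of the root spaces decides whether a transvection group has polynomial invariants, and we use this to list all such groups.

We describe groups by their action on linear forms. Let $U$ be an $\FF_p$-vector space, $K\subset\SL(U)$ a subgroup, and $W\subset U$ a $K$-stable subspace. We enlarge $K$ in two ways.
\begin{itemize}[leftmargin=4ex]
\item A \emph{linear extension}. Choose $d\geq1$ and put $U'=U\oplus\langle y_1,\dots,y_d\rangle$. Let $K'$ consist of all $g\in\GL(U')$ that restrict to an element of $K$ and satisfy
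$$g(y_a)\in\textstyle\sum_b g_{ab}\,y_b+W\quad(1\le a\le d)\qquad\text{for some }(g_{ab})\in\SL_d(\FF_p).$$
\item A \emph{symmetric extension}, defined only for $p=2$. Choose $m\geq4$ and a form $\rho\in U$ that $K$ fixes modulo $W$, with $\rho\notin W$ if $m=4$. Put $U'=U\oplus\langle y_1,\dots,y_{m-1}\rangle$ and $y_m=\rho+y_1+\dots+y_{m-1}$. Let $K'$ consist of all $g\in\GL(U')$ that restrict to an element of $K$ and satisfy
$$g(y_a)\in y_{\pi(a)}+W\quad(1\le a\le m)\qquad\text{for some }\pi\in\mathfrak S_m.$$
\end{itemize}
We call $G\subset\SL(V)$ a \emph{tower group} if its action on $V^*$ arises from the trivial group on the zero space by a sequence of such extensions.

\begin{theorem}\label{main}
Let $p$ be any prime and $V=\FF_p^n$. For a subgroup $G\subset\SL(V)$, the following are equivalent:
\begin{enumerate}[label=\alph*),leftmargin=5ex]
\item $S^G$ is a polynomial algebra.
\item $G$ is generated by transvections and has the following property. Whenever the transvections in $G$ fixing a subspace $E$ pointwise generate a $p$-group, some basis of $V$ contains a basis of the transvection root space of every hyperplane $H\supset E$.
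\item $G$ is a tower group.
\end{enumerate}
\end{theorem}

Since $\GL_n(\FF_2)=\SL_n(\FF_2)$, the determinant condition is empty for $p=2$.

\begin{cor}
A subgroup of $\GL_n(\FF_2)$ has polynomial invariants if and only if it is a tower group.
\end{cor}

Each extension contributes Dickson invariants or elementary symmetric functions to a set of basic invariants (Proposition~\ref{towerinv}). The classification also shows how much of the theorems of Solomon and Terao survives.

\begin{theorem}\label{forms}
Let $G\subset\SL_n(\FF_p)$ have polynomial invariants.
\begin{enumerate}[label=\alph*),leftmargin=5ex]
\item $(S\ot V^*)^G$ is a free $S^G$-module, with the basis given in Proposition~\ref{oneforms}.
\item $(S\ot V)^G\cong(S\ot\wedge^{n-1}V^*)^G$ is a free $S^G$-module if and only if the reflection arrangement of $G$ is free.
\end{enumerate}
Every central arrangement over $\FF_p$ is, up to product with a vector space, the reflection arrangement of such a group.
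\end{theorem}

\begin{example}
Let $p=2$. Start from the trivial group on $U=\langle z,\rho\rangle$ and make a symmetric extension with $W=\langle z\rangle$ and $m=4$. The result is a group of order $192$ on $\FF_2^5$. Its basic invariants are $z$, $\rho$, and the elementary symmetric functions of degrees $2,3,4$ in the four polynomials $y_a^2+y_az$.

In contrast, let $\mathfrak S_4$ permute the coordinates $y_1,\dots,y_4$ of $\FF_2^4$, put $\rho=y_1+\dots+y_4$, and adjoin the transvection $y_a\mapsto y_a+\rho$. The kernels of $y_1+y_2$, $y_3+y_4$, and $\rho$ contain a common plane. Their transvections commute, and their root spaces are three distinct coplanar lines. So condition b) fails and the invariants are not polynomial.
\end{example}

Linear extensions with $d=1$ give exactly Nakajima's $p$-groups, and his theorem is an input to our proof. The implication c)$\Rightarrow$a) is a construction of familiar type (compare \cite{Huang}). The new content is that there are no other groups. We do not classify groups containing diagonalizable reflections, which exist only for odd $p$. Nor do we treat larger fields, where even Nakajima's theorem fails by an example of Stong (see \cite[Chapter 8]{CW}).

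\subsection*{Outline}
Section~\ref{background} fixes notation, states the results we quote, and proves a)$\Rightarrow$b). Section~\ref{towers} computes the invariants of tower groups. In Section~\ref{factors} we sort transvections into classes according to the composition factor on which they act, and in Section~\ref{classes} we show that b) allows only two kinds of class. Section~\ref{structure} assembles the classes by means of a distributive lattice of submodules and completes the proof of Theorem~\ref{main}. Section~\ref{differential} treats forms and derivations.

\section{Background and Notation}\label{background}

Throughout, $V=\FF_p^n$ and $G\subset\SL(V)$, except in Proposition~\ref{derivations} and the remark that ends the paper. Every reflection in $G$ is then a transvection. A \emph{submodule} of $V$ or $V^*$ is a $G$-stable subspace.

\subsection*{Roots and forms}
We regard $v\ot\ell\in V\ot V^*$ as the map $u\mapsto\ell(u)v$ and set
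$$\T=\{v\ot\ell:\ \ell(v)=0,\ 1+v\ot\ell\in G\}.$$
We refer to the nonzero elements of $\T$ as the transvections of $G$, with \emph{root} $v$ and \emph{form} $\ell$. Because the field is prime, $\T$ is closed under scalars, so roots and forms may be rescaled independently. The sets
$$\R(\ell)=\{v\in V: v\ot\ell\in\T\}\qquad\text{and}\qquad\LL(v)=\{\ell\in V^*: v\ot\ell\in\T\}$$
are subspaces. For $\ell\ne0$, the space $\R(\ell)$ is the transvection root space of $H=\ker\ell$, and its dimension is denoted $b_H$. Conjugation by $1+v'\ot\ell'$ sends
\begin{equation}\label{conj}
v\ot\ell\ \longmapsto\ \big(v+\ell'(v)v'\big)\ot\big(\ell-\ell(v')\ell'\big).
\end{equation}
Two transvections $v\ot\ell$ and $v'\ot\ell'$ are \emph{linked} if $\ell(v')$ and $\ell'(v)$ are both nonzero. A statement about $V$ has a \emph{dual} statement about $V^*$, in which roots and forms change places.

\begin{lemma}\label{rules}
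Let $v\ot\ell$ and $v'\ot\ell'$ be transvections of $G$.
\begin{enumerate}[label=(\alph*),leftmargin=5ex]
\item If $\ell(v')\neq0$ and $\ell'(v)=0$, then $v\ot\ell'\in\T$.
\item If they are linked, they generate $\SL_2(\FF_p)$, acting naturally on $\langle v,v'\rangle$ and on $\langle\ell,\ell'\rangle$ and trivially on $\ker\ell\cap\ker\ell'$.
\item For a submodule $M\subset V$, either $v\in M$ or $\ell(M)=0$, and dually.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), equation \eqref{conj} puts $\ell-\ell(v')\ell'$ in $\LL(v)$. For (b), the two transvections are opposite elementary matrices on $\langle v,v'\rangle$. For (c), note that $\ell(M)\,v\subset M$.
\end{proof}

\subsection*{Quoted results}
We use three published theorems.

\begin{theorem}[Serre \cite{Serre}; see also \cite{Nakajima79,KM}]\label{serre}
If $S^G$ is a polynomial algebra, then the pointwise stabilizer in $G$ of any subspace of $V$ has polynomial invariants and is generated by reflections.
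\end{theorem}

\begin{theorem}[Nakajima \cite{Nakajima83}]\label{nakajima}
If a $p$-group $P\subset\GL_n(\FF_p)$ has polynomial invariants, then $V^*$ has a basis $x_1,\dots,x_n$ whose orbits satisfy $|Px_1|\cdots|Px_n|=|P|$.
\end{theorem}

\begin{theorem}[McLaughlin \cite{McL67,McL69}]\label{mclaughlin}
Let $F$ be an $\FF_p$-vector space of dimension at least $2$. An irreducible subgroup of $\SL(F)$ generated by transvections either equals $\SL(F)$ or preserves a nondegenerate alternating form.
\end{theorem}

\subsection*{Coordinate root spaces}
Given a basis of $V$, a \emph{coordinate subspace} is one spanned by basis vectors. We say $G$ has \emph{coordinate root spaces} if it has the property in Theorem~\ref{main}\,b). Putting $\Pi=E^\perp$, this reads: if the transvections with forms in a subspace $\Pi\subset V^*$ generate a $p$-group, then in some basis every $\R(\ell)$ with $\ell\in\Pi$ is a coordinate subspace.

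\begin{proposition}\label{atob}
If $S^G$ is a polynomial algebra, then $G$ is generated by transvections and has coordinate root spaces.
\end{proposition}

\begin{proof}
The first claim is Theorem~\ref{serre} for the zero subspace. Suppose the transvections with forms in $\Pi$ generate a $p$-group $P$. By Theorem~\ref{serre}, $P$ is the pointwise stabilizer of $\Pi^\perp$ and has polynomial invariants. Take $x_1,\dots,x_n$ as in Theorem~\ref{nakajima}, with dual basis $e_1,\dots,e_n$. The injection $P\to\prod_iPx_i$ given by $g\mapsto(gx_i)_i$ is then a bijection.

Let $\ell\in\Pi$ and $v\in\R(\ell)$. The element $1+v\ot\ell$ sends $x_i$ to $x_i-x_i(v)\ell$. Hence some element of $P$ does the same to $x_i$ and fixes every other $x_j$. Its inverse is $1-x_i(v)\,e_i\ot\ell$. So $e_i\in\R(\ell)$ whenever $x_i(v)\ne0$.
\end{proof}

\section{Tower Groups}\label{towers}

Let $K'$ be an extension of $K$ with data as in the introduction. Put
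$$w=\dim W,\qquad[j]=1+p+\dots+p^{j-1},\qquad\phi_a=\prod_{\mu\in W}(y_a+\mu).$$
Recall Dickson's theorem: $\SL_d(\FF_p)$ has basic invariants of degrees $[d]$ and $p^d-p^j$ for $1\le j<d$.

\begin{proposition}\label{towerinv}
Suppose $S(U)^K$ is a polynomial algebra. Then so is $S(U')^{K'}$, and one obtains basic invariants by adjoining to those of $K$
\begin{itemize}[leftmargin=4ex]
\item for a linear extension, the basic invariants of $\SL_d(\FF_p)$ evaluated at $\phi_1,\dots,\phi_d$, of degrees $p^w[d]$ and $p^w(p^d-p^j)$ for $1\le j<d$;
\item for a symmetric extension, the elementary symmetric functions $\sigma_j(\phi_1,\dots,\phi_m)$, of degrees $2^wj$ for $2\le j\le m$.
\end{itemize}
In particular, tower groups have polynomial invariants.
\end{proposition}

\begin{proof}
The map $y\mapsto\prod_{\mu\in W}(y+\mu)$ is $\FF_p$-linear, vanishes on $W$, and commutes with $K'$. So $K'$ transforms the $\phi_a$ by $(g_{ab})$ or by $\pi$, and the listed polynomials are invariant.

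Where the basic invariants of $K$ vanish, all forms in $U$ vanish and $\phi_a=y_a^{p^w}$; in the symmetric case $\sigma_1(\phi)$ vanishes there too. Hence the old and new invariants together form a system of parameters.

An element of $K'$ is determined by its restriction to $U$, by $(g_{ab})$ or $\pi$, and by one element of $W$ for each new basis vector. These choices are free: in the symmetric case the condition on $y_m$ follows from the others, since $K$ fixes $\rho$ modulo $W$. So $|K'|$ equals $|K|\,p^{wd}\,|\SL_d(\FF_p)|$ or $|K|\,2^{w(m-1)}m!$, which is the product of the degrees. A homogeneous system of parameters with this property generates the invariants \cite[Proposition 16]{Kemper}.
\end{proof}

\section{Transvections and Composition Factors}\label{factors}

In this section $G$ is any group generated by transvections. Its one-dimensional modules are trivial. Fix a composition series of $V$.

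\subsection*{The class of a factor}
Let $F=V''/V'$ be a nontrivial factor of the series. The \emph{class} $\C$ of $F$ is the set of transvections acting nontrivially on $F$. By Lemma~\ref{rules}(c), these are the transvections $v\ot\ell$ with
$$v\in V''\setminus V',\qquad\ell(V')=0,\qquad\ell(V'')\ne0.$$
We write $\bar v\in F$ and $\bar\ell\in F^*$ for the images. For two members of $\C$, the value $\ell(v')$ can be computed in $F$. A transvection lies in at most one class, so the nontrivial factors are pairwise nonisomorphic.

Linked transvections $v\ot\ell$ and $v'\ot\ell'$ lie in a common class. Indeed, let $V''$ be the first term of the series containing $v$ and $v'$, let $V'$ be the previous term, and say $v\notin V'$. Then $\ell(V')=0$, so $v'\notin V'$, so $\ell'(V')=0$.

Let $X\subset V''$ be the span of the roots of $\C$, and let $Y\subset(V')^\perp$ be the span of its forms. These are submodules mapping onto $F$ and $F^*$. Define further submodules
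$$X^-=\{u\in V: Y\subset\LL(u)\},\qquad Y^-=\{\mu\in V^*: X\subset\R(\mu)\},\qquad X^\circ=X\cap V'.$$
Note that $X^\circ$ is the annihilator of $Y$ in $X$.

\begin{lemma}\label{classfacts}
With this notation:
\begin{enumerate}[label=(\alph*),leftmargin=5ex]
\item Any ordered pair of members of $\C$ is joined by a sequence of members $v_j\ot\ell_j$ with $\ell_{j+1}(v_j)\neq0$. A submodule of $V$ not annihilated by $Y$ contains $X$, and dually.
\item If $v\ot\ell\in\C$, then $X^-=\R(\ell)\cap V'$ and $Y^-=\LL(v)\cap(V'')^\perp$. Moreover $\C$ contains $(v+u)\ot(\ell+\mu)$ for all $u\in X^-$ and $\mu\in Y^-$. Thus $X^-\subset X^\circ$ and $Y^-\subset Y$.
\item Let $v\ot\ell$ be a transvection outside $\C$. If $Y(v)\neq0$, then $\ell\in Y^-$. If $\ell(X)\ne0$, then $v\in X^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The roots of the members reachable from a given one span a nonzero submodule of $F$, hence all of $F$. So the form of any member is nonzero on a reachable root, and that member is reachable. The second claim follows by Lemma~\ref{rules}(c).

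(b) If $u\in X^-$, then $u\in V''$ by Lemma~\ref{rules}(c), and $Y(u)=0$, so $u\in V'$. Conversely, let $u\in\R(\ell)\cap V'$. If $v'\ot\ell'\in\C$ has $\ell(v')\neq0$, then $u\in\R(\ell')$ by Lemma~\ref{rules}(a). By part (a), $\LL(u)$ contains every form of $\C$. The claim about $Y^-$ is dual. Now $v\ot(\ell+\mu)$ lies in $\C$, and hence so does $(v+u)\ot(\ell+\mu)$.

(c) Suppose $\ell(X)\neq0$. Then $v\in V''$. If $v\notin V'$, then $\ell(V')=0$ and $v\ot\ell\in\C$. So $v\in V'$. Choose $v'\ot\ell'\in\C$ with $\ell(v')\ne0$. Lemma~\ref{rules}(a) gives $v\in\R(\ell')\cap V'=X^-$. The other claim is dual.
\end{proof}

\subsection*{Two cases}
By Theorem~\ref{mclaughlin}, either $\dim F\geq3$ and $G$ acts on $F$ as $\SL(F)$, or $G$ preserves a nondegenerate alternating form on $F$. We call the latter the \emph{alternating case}. There $\bar\ell$ is proportional to $(\,\cdot\,,\bar v)$ for each $v\ot\ell\in\C$. So two members of $\C$ are either linked or satisfy $\ell(v')=\ell'(v)=0$, and the graph of links on $\C$ is connected.

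In both cases $\C$ contains a linked pair. A group with only trivial composition factors is a $p$-group. Applying this to the subgroup generated by the transvections with forms in $\Pi$, which fixes $\Pi^\perp$ pointwise, we obtain the following.

\begin{lemma}\label{pgroup}
The transvections with forms in a subspace $\Pi\subset V^*$ generate a $p$-group unless two of them are linked.
\end{lemma}

\section{The Two Kinds of Class}\label{classes}

In this section and the next, $G$ is generated by transvections and has coordinate root spaces. The following lemma rules out the symplectic and orthogonal groups that are absent from our list, together with their reducible relatives.

\begin{lemma}\label{claw}
Let $k=2$ if $p$ is odd and $k=3$ if $p=2$. Suppose $v\ot\ell$ and $v_1\ot\ell_1,\dots,v_k\ot\ell_k$ are transvections of $G$ with
$$\ell_i(v_j)=0\qquad\text{and}\qquad\ell_j(v)=\ell(v_j)=1\qquad\text{for all }i,j.$$
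Then $\ell_i-\ell_j\in\LL(v)$ for some $i\neq j$.
\end{lemma}

\begin{proof}
We may assume the $\ell_j$ are distinct. They all take the value $1$ on $v$, so by the choice of $k$ they are linearly independent. Let $\Pi$ be their span. It suffices to find a vector $u$ with
\begin{equation}\label{goal}
\ell(u)\neq0\qquad\text{and}\qquad\dim(\LL(u)\cap\Pi)\geq2.
\end{equation}
For then some nonzero $\mu\in\LL(u)\cap\Pi$ vanishes on $v$, and Lemma~\ref{rules}(a) gives $\mu\in\LL(v)$. Any such $\mu$ is a multiple of a difference $\ell_i-\ell_j$.

First suppose there are linked transvections $u_1\ot\mu_1$ and $u_2\ot\mu_2$ with $\mu_1,\mu_2\in\Pi$. Some $\ell_j$ is nonzero on $\langle u_1,u_2\rangle$. The group $\SL_2(\FF_p)$ generated by the pair fixes $v_j$, so it preserves $\LL(v_j)$. It moves $\ell_j$ by nonzero elements of the irreducible plane $\langle\mu_1,\mu_2\rangle$. Thus $\LL(v_j)$ contains this plane, and $u=v_j$ satisfies \eqref{goal}.

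Otherwise, by Lemma~\ref{pgroup}, there is a basis in which the root spaces of all forms in $\Pi$ are coordinate subspaces. Put $v_0=v_1+\dots+v_k$ and $\ell_0=\ell_1+\dots+\ell_k$. Conjugating $v\ot\ell$ by all the $1+v_j\ot\ell_j$ gives $(v+v_0)\ot(\ell-\ell_0)$. Conjugating this by $1-k^{-1}v\ot\ell$ gives $-v_0\ot\ell_0$. So $v_0\in\R(\ell_0)$.

Since $\ell(v_1)\ne0$, some basis vector $u$ with $\ell(u)\neq0$ occurs in $v_1$. As $v_1=v_0-v_2-\dots-v_k$, it also occurs in $v_j$ for some $j\in\{0,2,\dots,k\}$. Then $u\in\R(\ell_1)\cap\R(\ell_j)$, and \eqref{goal} holds because $\ell_1$ and $\ell_j$ are independent.
\end{proof}

\begin{proposition}\label{twokinds}
Each class $\C$ is of one of the following kinds.
\begin{enumerate}[leftmargin=6ex]
\item[(L)] We have $X/X^-\cong F$ and $Y/Y^-\cong F^*$, and $\C$ consists of all $v\ot\ell$ with $v\in X\setminus X^-$, $\ell\in Y\setminus Y^-$, and $\ell(v)=0$.
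\item[(S)] We have $p=2$, and for some $m\geq4$ there are distinct elements $v_{ab}\in X/X^-$ and distinct elements $\ell_{ab}\in Y/Y^-$, indexed by the $2$-subsets of $\{1,\dots,m\}$, with
$$v_{ab}+v_{bc}=v_{ac},\qquad\ell_{ab}+\ell_{bc}=\ell_{ac},\qquad\ell_{ab}(v_{cd})=|\{a,b\}\cap\{c,d\}|\bmod2.$$
The class $\C$ consists of all $v\ot\ell$ with $v\in v_{ab}$ and $\ell\in\ell_{ab}$ for some $\{a,b\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Case 1: $G$ acts as $\SL(F)$ and $\dim F\geq3$.} Every transvection of $F$ is conjugate to the image of a member of $\C$, so it is itself such an image.

Let $v\ot\ell$ and $v'\ot\ell'$ be members with $\bar v=\bar v'$. Choose $\bar u\in F$ outside $\ker\bar\ell\cup\ker\bar\ell'$ and a nonzero $\bar\mu\in F^*$ vanishing on $\bar u$ and $\bar v$. Lift these to $u\ot\mu\in\C$. By Lemma~\ref{rules}(a), both $v$ and $v'$ lie in $\R(\mu)$, so $v-v'\in X^-$ by Lemma~\ref{classfacts}(b). Dually, forms of $\C$ with the same image in $F^*$ agree modulo $Y^-$.

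So $\bar v\mapsto v+X^-$, for $v$ a root of $\C$, defines a section of $X/X^-\to F$. It commutes with scalars and its image spans. It is also additive. Given independent $\bar v$ and $\bar v'$, choose $\bar\ell\neq0$ vanishing on both, and take lifts $v\ot\ell$ and $v'\ot\ell'$ in $\C$ of $\bar v\ot\bar\ell$ and $\bar v'\ot\bar\ell$. Then $\ell-\ell'\in Y^-$, so $v'\in\R(\ell)$ and $(v+v')\ot\ell\in\C$. Hence $X/X^-\cong F$, and dually $Y/Y^-\cong F^*$. With Lemma~\ref{classfacts}(b) this gives (L).

\smallskip
\textbf{The alternating case: preliminaries.} Let $v\ot\ell\in\C$. Any $\mu\in\LL(v)$ vanishes on $V'$ and induces a multiple of $\bar\ell$ on $F$. So Lemma~\ref{classfacts}(b) and its dual give
\begin{equation}\label{thin}
\LL(v)=\langle\ell\rangle+Y^-\qquad\text{and}\qquad\R(\ell)=\langle v\rangle+X^-.
\end{equation}
It follows that two members of $\C$ have proportional roots modulo $X^-$ if and only if they have proportional forms modulo $Y^-$. Call such members \emph{equivalent}. Let $\Gamma$ be the graph of links on the equivalence classes. It is connected.

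We claim that no vertex of $\Gamma$ is adjacent to $k$ distinct, pairwise nonadjacent vertices, with $k$ as in Lemma~\ref{claw}. Otherwise, after rescaling, that lemma and \eqref{thin} give $\ell_i-\ell_j\in\langle\ell\rangle+Y^-$ for some $i\ne j$. Evaluating at $v_i$ shows that $\ell_i-\ell_j\in Y^-$, so the $i$th and $j$th vertices coincide.

\smallskip
\textbf{Case 2: alternating, $p$ odd.} Here $\Gamma$ is connected with no induced path on three vertices, so it is complete. A linked pair generates a copy of $\SL_2(\FF_p)$, whose transvections lie in $\C$ and have as roots all nonzero vectors of a plane. The form of any member of $\C$ vanishes on one of these roots. That member is then not linked to the corresponding transvection, so it is equivalent to it. This gives (L) with $\dim F=2$.

\smallskip
\textbf{Case 3: alternating, $p=2$.} View the vertices of $\Gamma$ as elements $t=(v,\ell)$ of $X/X^-\oplus Y/Y^-$. The bilinear form $\langle t,t'\rangle=\ell(v')$ records adjacency. By \eqref{conj}, the sum of two adjacent vertices is a vertex.

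Call a family of distinct vertices $t_{ab}$, indexed by the $2$-subsets of $\{1,\dots,m\}$, an \emph{$m$-simplex} if
$$t_{ab}+t_{bc}=t_{ac}\qquad\text{and}\qquad\langle t_{ab},t_{cd}\rangle=|\{a,b\}\cap\{c,d\}|\bmod2.$$
An edge yields a $3$-simplex. Take an $m$-simplex with $m$ maximal, and suppose it does not exhaust $\Gamma$. Then some vertex $t$ outside it is adjacent to a vertex inside it. By additivity there is a nonempty proper subset $I\subset\{1,\dots,m\}$ with
$$\langle t,t_{ab}\rangle=|I\cap\{a,b\}|\bmod2.$$
If there are distinct $a,b\in I$ and distinct $c,d\notin I$, then $t_{ac}$ is adjacent to the pairwise nonadjacent vertices $t$, $t_{ab}$, $t_{cd}$, which is impossible. So, replacing $I$ by its complement if necessary, $I=\{a\}$.

Put $t_{0a}=t$ and $t_{0b}=t+t_{ab}$ for $b\neq a$. These are vertices, and bilinearity gives the relations and pairings of an $(m+1)$-simplex. They are distinct from one another because they are pairwise adjacent. If $t_{0b}=t_{cd}$ with $b\neq a$, then $t=t_{cd}+t_{ab}$ would be a sum of adjacent vertices of the simplex, and so would lie in the simplex. This contradicts the maximality of $m$.

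Hence $\Gamma$ is a simplex. We obtain (L) if $m=3$ and (S) if $m\geq4$.
\end{proof}

The argument in Case 3 is in the spirit of the theory of cotriangular spaces (see \cite{Hall}).

\subsection*{Even classes}
Call a class \emph{even} if it is of kind (S) with $m$ even. In kind (S), the space $X/X^-$ is a quotient of the space of even subsets of $\{1,\dots,m\}$. The only subsets meeting every $2$-subset evenly are the empty set and the whole set. So $X^\circ=X^-$ for a class that is not even, while for an even class
\begin{equation}\label{radical}
X^\circ/X^-=\langle r\rangle,\qquad r=v_{12}+v_{34}+\dots+v_{m-1,m}.
\end{equation}
We show below that $r\neq0$. Similarly, the only possible composition factors of $Y/Y^-$ are $F^*$ and the trivial module.

Finally, if $\ell$ is the form of a member of $\C$, then Lemma~\ref{classfacts} gives
\begin{equation}\label{sandwich}
X^-\subset\R(\ell)\subset X.
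\end{equation}

\section{Structure Theorem}\label{structure}

Let $F_1,\dots,F_s$ be the nontrivial composition factors of $V$, with classes $\C_i$ and associated spaces $X_i$, $X_i^-$, $X_i^\circ$, $Y_i$, $Y_i^-$. Call a form \emph{inactive} if it is not the form of a member of any class.

For inactive $\ell$, the space $\R(\ell)$ is a submodule. Indeed, let $v\in\R(\ell)$ and let $v'\ot\ell'$ be a transvection with $\ell'(v)\neq0$. It is not linked to $v\ot\ell$, so $\ell(v')=0$, and $v'\in\R(\ell)$ by Lemma~\ref{rules}(a). Dually, $\LL(v)$ is a submodule if $v$ is not the root of a member of any class.

\begin{proposition}\label{lattice}
There is a distributive lattice $\mathcal M$ of submodules of $V$, under sum and intersection, containing $0$, $V$, every $X_i$ and $X_i^-$, and every $\R(\ell)$ with $\ell$ inactive. Each member of $\mathcal M$ properly contained in $X_i$ lies in $X_i^-$.
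\end{proposition}

\begin{proof}
\textbf{Step 1: idempotents.} Consider the algebra spanned by $G$ in $\operatorname{End}(V)$. Lift the central idempotents of its semisimple quotient to orthogonal idempotents $\ep_0,\ep_1,\dots,\ep_s$ with sum $1$. Here $\ep_0$ corresponds to the trivial module, and is zero if that module does not occur, while $\ep_i$ corresponds to $F_i$.

Every submodule $M$ is the direct sum of the $\ep_iM$, and $M\mapsto\ep_iM$ preserves sums and intersections. For $i\geq1$, the factor $F_i$ has multiplicity one, so $\ep_iM$ is $\ep_iV$ or $0$ according as $F_i$ is or is not a factor of $M$. The same holds in $V^*$, where we write $\ell\ep_i$ for $\ell\circ\ep_i$. In particular, $\ep_iV\subset X_i$ and $V^*\ep_i\subset Y_i$.

\smallskip
\textbf{Step 2: one basis.} For an even class $\C_i$, let $\Sigma_i$ consist of lifts to $Y_i$ of $\ell_{12},\ell_{34},\dots,\ell_{m-1,m}$. For any other class, let $\Sigma_i$ consist of the form of one member. Since $\ell\ep_j\in Y_i^-$ for $\ell\in Y_i$ and $j\neq0,i$, we may assume that $\ell=\ell(\ep_0+\ep_i)$ for all $\ell\in\Sigma_i$. Put
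$$\Pi=V^*\ep_0+\langle\Sigma_1\rangle+\dots+\langle\Sigma_s\rangle.$$
Suppose $\mu\in\Pi$ is the form of a member of $\C_i$. Then $\mu$ and $\mu\ep_i$ have the same image in $F_i^*$, so this image lies in the span of the images of $\Sigma_i$. That span is a line, or is totally isotropic for the alternating form. Hence no two transvections with forms in $\Pi$ are linked. By Lemma~\ref{pgroup}, we can fix a basis of $V$ in which $\R(\ell)$ is a coordinate subspace for all $\ell\in\Pi$.

Let $\C_i$ be even. By \eqref{thin}, the coordinate subspaces $\R(\ell)$ for $\ell\in\Sigma_i$ each contain $X_i^-$ with codimension one, and any two of them meet in $X_i^-$. So $X_i^-$ is a coordinate subspace, and there are distinct basis vectors $e_1,\dots,e_{m/2}$ outside it with $e_j\in v_{2j-1,2j}$. By \eqref{radical},
\begin{equation}\label{rsum}
r=e_1+\dots+e_{m/2}+X_i^-\neq0.
\end{equation}

\smallskip
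\textbf{Step 3: the lattice.} Let $Z$ be the sum of the $\ep_iV$ over the classes $\C_i$ that are not even. A \emph{shadow} of a submodule $M$ is a coordinate subspace $M'$ with
$$\ep_0M\subset M'\subset M+Z.$$
Note that then $\ep_0M'=\ep_0M$. Let $\mathcal M$ be the set of submodules having a shadow.

If $M_1$ and $M_2$ have shadows $M_1'$ and $M_2'$, then $M_1+M_2$ has shadow $M_1'+M_2'$. Also $M_1\cap M_2$ has shadow $M_1'\cap M_2'$, because $(M_1+Z)\cap(M_2+Z)=(M_1\cap M_2)+Z$ by Step 1. So $\mathcal M$ is a lattice containing $0$ and $V$.

For $M_1,M_2,M_3\in\mathcal M$, the submodules $M_1\cap(M_2+M_3)$ and $(M_1\cap M_2)+(M_1\cap M_3)$ have a common shadow, since coordinate subspaces obey the distributive law. So they have the same image under $\ep_0$. They have the same image under each other $\ep_i$ as well, since only two values are possible. Thus $\mathcal M$ is distributive.

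\smallskip
\textbf{Step 4: membership.} Put $R_i=\sum_{\ell\in\Sigma_i}\R(\ell)$. By \eqref{radical} and \eqref{sandwich}, we have $X_i^\circ\subset R_i\subset X_i$. As $\ep_0X_i\subset X_i^\circ$, the space $R_i$ is a shadow of $X_i$. If $\C_i$ is not even, then $X_i=X_i^-+\ep_iV$, so $R_i$ is also a shadow of $X_i^-$. If $\C_i$ is even, then $X_i^-$ is its own shadow.

Forms in $V^*\ep_0$ are inactive and lie in $\Pi$, so their root spaces lie in $\mathcal M$. For an arbitrary inactive $\ell$, we claim that
$$\R(\ell)=\R(\ell\ep_0)\cap\bigcap_{i\geq1,\ \ell\ep_i\neq0}X_i^-.$$
The inclusion $\supset$ holds because $\ell\ep_i\in Y_i$. For the reverse, note that $N=\{\mu:\R(\ell)\subset\R(\mu)\}$ is a submodule of $V^*$ containing $\ell$, and hence $\ell\ep_0$. If $\ell\ep_i\neq0$, then $N$ contains $V^*\ep_i$, which does not annihilate $X_i$. So $N\supset Y_i$ by Lemma~\ref{classfacts}(a), that is, $\R(\ell)\subset X_i^-$. This proves the claim, and $\R(\ell)\in\mathcal M$.

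\smallskip
\textbf{Step 5: the last assertion.} Let $M\in\mathcal M$ be properly contained in $X_i$. By Lemma~\ref{classfacts}(a), $M\subset X_i^\circ$. If $M\not\subset X_i^-$, then $\C_i$ is even and $X_i^\circ=M+X_i^-$ has a shadow $M'$. Since $\ep_0$ is the identity on $X_i^\circ/X_i^-$, the space $M'$ contains a representative of $r$. By \eqref{rsum}, it contains $e_1$. But $\ep_i$ annihilates $X_i^\circ+Z$, whereas $\ep_ie_1\neq0$ because $e_1\in X_i\setminus X_i^\circ$. This is a contradiction.
\end{proof}

\begin{proposition}\label{decomposition}
There is a decomposition $V=A_1\oplus\dots\oplus A_N$ with the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=5ex]
\item Each $V_k=A_1\oplus\dots\oplus A_k$ is a submodule.
\item Each $X_i^-$ is a sum of some of the $A_k$, and $X_i=X_i^-\oplus A_k$ for one index $k$. We say this $A_k$ \emph{belongs to} $\C_i$. The summands belonging to no class are lines.
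\item For every form $\ell$, we have $\R(\ell)=\bigoplus_k\big(\R(\ell)\cap A_k\big)$. The $k$th term is $0$ or $A_k$, unless $A_k$ belongs to a class having a member with form $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
List the join-irreducible members $J_1,J_2,\dots$ of $\mathcal M$ in an order refining inclusion. Let $A_k$ be a complement in $J_k$ to the largest member of $\mathcal M$ properly contained in $J_k$. By distributivity, that member is $J_k\cap(J_1+\dots+J_{k-1})$. So the $A_k$ are independent, and by induction each $M\in\mathcal M$ is the sum of the $A_k$ with $J_k\subset M$. This gives (a).

By Proposition~\ref{lattice}, $X_i$ is join-irreducible with $X_i^-$ as the largest member below it. This gives the first sentence of (b). Part (c) holds for inactive $\ell$ because $\R(\ell)\in\mathcal M$, and for other $\ell$ by \eqref{sandwich}.

By (c), $G$ is generated by transvections each having its root in a single summand. A transvection with root in $A_j$ vanishes on $V_{j-1}$ by Lemma~\ref{rules}(c), so it acts trivially on $V_k/V_{k-1}$ for $k\ne j$. If $A_k$ belongs to no class, a transvection $v\ot\ell$ with $v\in A_k$ has $A_k\subset\R(\ell)\subset\ker\ell$. So $G$ acts trivially on $V_k/V_{k-1}$, and we may split $A_k$ into lines without affecting the other properties.
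\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{atob} and~\ref{towerinv} give a)$\Rightarrow$b) and c)$\Rightarrow$a). Assume b), and take the decomposition of Proposition~\ref{decomposition}. Fix $k$, and let $K$ and $K'$ be the images of $G$ on
$$U=V_k^\perp\qquad\text{and}\qquad U'=V_{k-1}^\perp.$$
It suffices to show that $K'$ is a linear or symmetric extension of $K$. As $K'$ maps onto $K$, we need only find data $W,y_a$ for which $K'$ lies in the extension and contains all of its elements that are trivial on $U$. We use the generators of $G$ whose roots lie in single summands. Those with roots in $A_k$ have forms in $U'$.

\smallskip
\textbf{$A_k=\langle v\rangle$ belongs to no class.} Then $v$ lies in no $X_i\setminus X_i^-$, so it is not the root of a member of any class. Hence $W=\LL(v)\subset U$ is a submodule. Let $y_1$ take the value $1$ on $v$ and vanish on the other summands. Generators with roots in other summands fix $y_1$, and those with root $v$ add to it all the elements of $W$. So $K'$ is a linear extension with $d=1$.

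\smallskip
\textbf{$A_k$ belongs to a class of kind (L).} Here $Y\subset U'$, and $W=Y^-$ equals $Y\cap U$. Choose $y_1,\dots,y_d\in Y$ restricting to a basis of $A_k^*$. The group $G$ preserves $Y$ and $W$ and has determinant $1$ on $Y/W$, so $K'$ lies in the linear extension. The elements of that extension that are trivial on $U$ are generated by the transvections $v\ot\ell$ with $v\in A_k$, $\ell\in Y$, and $\ell(v)=0$. All of these lie in $\T$.

\smallskip
\textbf{$A_k$ belongs to a class $\C$ of kind (S).} Put $W=Y^-\subset U$ and identify $A_k$ with $X/X^-$. By \eqref{radical} and \eqref{rsum}, $A_k$ is the full space of even subsets, of dimension $m-1$. Let $y_1$ vanish on the other summands and satisfy $y_1(v_{ab})=1$ exactly when $1\in\{a,b\}$. For $2\le b\le m$, let $y_b$ be the sum of $y_1$ and a lift of $\ell_{1b}$. Then
$$y_a(v_{bc})=1\iff a\in\{b,c\},\qquad\qquad y_a+y_b\in\ell_{ab}.$$
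So $y_1,\dots,y_{m-1}$ is a basis of $U'$ modulo $U$, and $\rho=y_1+\dots+y_m$ lies in $U$. If $m=4$, then $\rho\notin W$ because $\ell_{12}\neq\ell_{34}$.

Consider a generator $v\ot\ell$. If $v$ lies in another summand, the generator is not in $\C$. It fixes $y_1$, and it fixes $Y$ modulo $W$ by Lemma~\ref{classfacts}(c). If $v\in A_k$ and the generator is in $\C$, it transposes two of the $y_a$ modulo $W$. If $v\in A_k$ and the generator is not in $\C$, then $\ell$ is not a form of $\C$, by \eqref{thin}. So $A_k\subset\R(\ell)$ by Proposition~\ref{decomposition}(c), and $\ell\in W$ by Lemma~\ref{classfacts}(c).

Thus $G$ permutes the $y_a$ modulo $W$, and so fixes $\rho$ modulo $W$. Hence $K'$ lies in the symmetric extension. The elements of that extension that are trivial on $U$ are generated by the $v_{ab}\ot(y_a+y_b)$ and by $A_k\ot W$, all of which lie in $\T$.
\end{proof}

\section{Invariant Forms and Derivations}\label{differential}

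\subsection*{Invariant $1$-forms}
We use the Saito criterion of \cite[Theorem 3.2]{HS}. For $G\subset\SL(V)$ it says that homogeneous $\om_1,\dots,\om_n$ in $(S\ot V^*)^G$ form an $S^G$-basis if and only if they are independent over the fraction field of $S$ and
$$\sum_i\deg\om_i=b(G),\qquad\text{where }b(G)=\sum_Hb_H.$$
Here $\deg$ is the degree of the polynomial coefficients.

We attach $1$-forms to each extension in a tower. For a symmetric extension, take $d\sigma_j(\phi_1,\dots,\phi_m)$ for $2\le j\le m$. These have degrees $2^wj-1$.

For a linear extension, let $z_1,\dots,z_{w+d}$ be a basis of $W$ followed by $y_1,\dots,y_d$. Form the Moore matrix with rows $(z_1^{p^i},\dots,z_{w+d}^{p^i})$ for $0\le i<w+d$. For $w\le j<w+d$, let $\om_j$ be the determinant obtained on replacing row $j$ by $(dz_1,\dots,dz_{w+d})$. It has degree $[w+d]-p^j$. Determinants of this kind go back to M\`ui \cite{Mui}.

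\begin{proposition}\label{oneforms}
For a tower group $G$, the forms attached to its successive extensions are an $S^G$-basis of $(S\ot V^*)^G$.
\end{proposition}

\begin{proof}
We argue by induction, passing from $K$ to $K'$. The old forms remain invariant and do not involve the $dy_a$. The new forms are invariant: in the linear case, $K'$ is generated by transvections, so it has determinant $1$ on $\langle z_1,\dots,z_{w+d}\rangle$.

For independence, it suffices that the square matrix of coefficients of the $dy_a$ in the new forms be nonsingular. In the linear case this is a $d\times d$ block of the cofactor matrix of the Moore matrix. By Jacobi's identity its determinant is $\pm L_{w+d}^{\,d-1}L_w\ne0$, where $L_j$ is the Moore determinant of $z_1,\dots,z_j$. In the symmetric case it is a diagonal block of the block triangular Jacobian matrix of the basic invariants. That matrix is nonsingular, since the field extension defined by a finite group is separable.

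It remains to count. Let $A$ be the annihilator of $U$ in the dual of $U'$. A transvection of $K'$ whose form is not in $U$ has its root in $A$. Each transvection of $K$ extends to one of $K'$ with the same form, by fixing the new basis vectors. Hence $b(K')-b(K)$ is the sum of $\dim(\R(\ell)\cap A)$ over nonzero forms $\ell\in U'$ up to scalars.

In the linear case this dimension is $d$ for $\ell\in W$, is $d-1$ for the other $\ell$ in $\langle z_1,\dots,z_{w+d}\rangle$, and is $0$ otherwise. So
$$b(K')-b(K)=(d-1)[w+d]+[w]=\sum_{j=w}^{w+d-1}\big([w+d]-p^j\big).$$
In the symmetric case the cosets $y_a+y_b+W$ are distinct. The dimension is $m-1$ for $\ell\in W$, is $1$ on these cosets, and is $0$ otherwise. So
$$b(K')-b(K)=(m-1)(2^w-1)+\binom m2 2^w=\sum_{j=2}^m(2^wj-1).$$
In both cases this is the sum of the degrees of the new forms, and the criterion applies.
\end{proof}

\subsection*{Invariant derivations}
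Let $\A$ be the arrangement of reflecting hyperplanes $H=\ker\ell_H$ of $G$. Recall that $\A$ is \emph{free} if
$$D(\A)=\{\theta\in S\ot V:\theta(\ell_H)\in\ell_HS\text{ for all }H\in\A\}$$
is a free $S$-module. The next result holds over any field. It uses the reduction to codimension one that underlies \cite{BroerChuai}.

\begin{proposition}\label{derivations}
Let $G\subset\GL(V)$ be a finite group with polynomial invariants. Then $S\ot_{S^G}(S\ot V)^G\cong D(\A)$. Hence $(S\ot V)^G$ is free over $S^G$ if and only if $\A$ is free.
\end{proposition}

\begin{proof}
The module $(S\ot V)^G$ is reflexive of rank $n$, and $S$ is free over $S^G$. So $S\ot_{S^G}(S\ot V)^G$ is a reflexive $S$-module, and it embeds in $S\ot V$. As $D(\A)$ is also reflexive, it suffices to compare the two at each prime $\mathfrak p$ of height one.

Passing to strict henselizations replaces $G$ by the inertia group $I$ of $\mathfrak p$. So the first module agrees at $\mathfrak p$ with the $S$-span of $(S\ot V)^I$. If $\mathfrak p$ is not generated by any $\ell_H$, then $I$ is trivial and both modules agree with $S\ot V$ at $\mathfrak p$. If $\mathfrak p=(\ell_H)$, then $I$ is the pointwise stabilizer of $H$. In that case $(S\ot V)^I$ is generated by the Euler derivation and the constant derivations along $H$ (see the proof of \cite[Lemma 3.1]{HS}), and these generate $D(\A)$ at $\mathfrak p$.

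The last claim follows by faithful flatness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forms}]
Part a) follows from Theorem~\ref{main} and Proposition~\ref{oneforms}. Part b) follows from Proposition~\ref{derivations}, since $\wedge^{n-1}V^*\cong V$ for $G\subset\SL(V)$.

Given an arrangement defined by pairwise nonproportional forms $\alpha_1,\dots,\alpha_N\in U$, start from the trivial group on $U$. Make $N$ linear extensions with $d=1$, taking $W=\langle\alpha_i\rangle$ in the $i$th. The resulting group is generated by the commuting transvections $y_i\mapsto y_i+\alpha_i$. Its only reflections are their powers, so its reflecting hyperplanes are the kernels of the $\alpha_i$.
\end{proof}

\begin{example}
The arrangement defined by $x_1x_2x_3(x_1+x_2+x_3)$ is not free over any field. So for each $p$ there is a subgroup of $\SL_7(\FF_p)$ of order $p^4$ whose invariants are polynomial and whose invariant $1$-forms are free, but whose invariant derivations and invariant $6$-forms are not free.
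\end{example}

\begin{remark}
The construction in the last proof works over any field of characteristic $p$, with the polynomials $y_i^p-\alpha_i^{p-1}y_i$ and a basis of $U$ as basic invariants. Tsujie \cite{Tsujie} has found a counterexample to Terao's conjecture over $\FF_{121}$. By Proposition~\ref{derivations}, it yields two groups with polynomial invariants and isomorphic lattices of reflecting hyperplanes, only one of which has free invariant derivations.
\end{remark}

\end{document}
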